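\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the generalised Rado and Roth criteria]{A short proof of the generalised\\ Rado and Roth criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30 (primary); 05D10, 11D72, 11L15 (secondary)}
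\keywords{Partition regularity, supersaturation, intersective polynomials, Bohr sets, restriction estimates}

\begin{abstract}
Let $P$ be an integer polynomial of degree $d$. Chapman and Chow determined exactly when the equation $a_1P(x_1)+\cdots+a_sP(x_s)=b$ is partition regular, and when it is density regular, for $s\ge(1+o(1))d^2$. We give a short proof of their theorem, with the same number of variables and including their lower bounds for the number of solutions. One pigeonhole argument with Fourier coefficients does the work previously shared between a dense model theorem, the arithmetic regularity lemma and Roth's theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a solution of a Diophantine equation \emph{non-constant} if its entries are not all equal. The equation is \emph{partition regular} if, however the positive integers are finitely coloured, some colour class contains a non-constant solution. It is \emph{density regular} if every set $A\subseteq\N$ with $\limsup_{N\to\infty}|A\cap[1,N]|/N>0$ contains one. For a linear equation $a_1x_1+\cdots+a_sx_s=0$ with $s\ge3$ non-zero integer coefficients, both properties can be read off from the coefficients. By Rado \cite{Rad1933}, the first holds precisely when some non-empty collection of them sums to zero. By Roth \cite{Rot1954}, the second holds precisely when the full sum is zero.

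Our subject is the equation
\begin{equation}\label{hom}
a_1P(x_1)+\cdots+a_sP(x_s)=0,
\end{equation}
where $P\in\Z[x]$ has degree $d\ge2$. Browning and Prendiville \cite{BP2017} proved Roth's criterion for $P(x)=x^2$ and $s\ge5$. Chow, Lindqvist and Prendiville \cite{CLP2021} proved Rado's criterion for $P(x)=x^d$ and $s\ge(1+o(1))d\log d$, and Prendiville \cite{Pre2021} counted the monochromatic solutions when $d=2$. General polynomials were treated by Chapman and Chow \cite{CC}. Recall that $P$ is \emph{intersective} if it has a root modulo every positive integer, and put
\[
s_1(2)=5,\qquad s_1(3)=9,\qquad s_1(d)=d^2-d+2\lfloor\sqrt{2d+2}\rfloor+1\quad(d\ge4).
\]
Throughout the paper we fix $d\ge2$, $s\ge s_1(d)$, and non-zero integers $a_1,\ldots,a_s$.

\begin{thm}[Chapman--Chow]\label{thmhom}
Suppose that $P\in\Z[x]$ is intersective and has degree $d$.
\begin{enumerate}
\item[(PR)] Partition regularity of \eqref{hom} is equivalent to the vanishing of $\sum_{i\in I}a_i$ for some non-empty $I\subseteq\{1,\ldots,s\}$.
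\item[(DR)] Density regularity of \eqref{hom} is equivalent to the vanishing of $a_1+\cdots+a_s$.
\end{enumerate}
\end{thm}

We give a simpler proof of this theorem and of the two stronger forms below. The three statements are Theorems 1.1, 1.3 and 1.4 of \cite{CC}. That paper also has a result on partly linear equations, which we do not discuss.

\subsection{Inhomogeneous equations}

The first strengthening allows any polynomial and any right-hand side:
\begin{equation}\label{inhom}
a_1P(x_1)+\cdots+a_sP(x_s)=b.
\end{equation}

\begin{thm}[Chapman--Chow]\label{thminhom}
Suppose that $P\in\Z[x]$ has degree $d$, and that $b\in\Z$.
\begin{enumerate}
\item[(PR)] Partition regularity of \eqref{inhom} is equivalent to the following pair of conditions: $\sum_{i\in I}a_i=0$ for some non-empty $I\subseteq\{1,\ldots,s\}$, and $b=(a_1+\cdots+a_s)m$ for some $m\in\Z$ with $P-m$ intersective.
\item[(DR)] Density regularity of \eqref{inhom} is equivalent to the vanishing of both $b$ and $a_1+\cdots+a_s$.
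\end{enumerate}
\end{thm}

\subsection{Supersaturation}

The second strengthening counts solutions. Write $\mathcal S(A)$ for the set of solutions of \eqref{hom} whose entries are distinct elements of $A$.

\begin{thm}[Chapman--Chow]\label{thmcount}
Suppose that $P\in\Z[x]$ is intersective and has degree $d$. Given $r\in\N$ and $\delta\in(0,1]$, there is $c>0$ such that the following statements hold for all large $N$.
\begin{enumerate}
\item[(PR)] If $\sum_{i\in I}a_i=0$ for some non-empty $I$, then every $r$-colouring of $\{1,\ldots,N\}$ has a class $C$ with $|\mathcal S(C)|\ge cN^{s-d}$.
\item[(DR)] If $a_1+\cdots+a_s=0$, then every $A\subseteq\{1,\ldots,N\}$ of size at least $\delta N$ has $|\mathcal S(A)|\ge cN^{s-d}$.
\end{enumerate}
\end{thm}

\subsection{Methods}

The proof in \cite{CC} has two stages. A dense model theorem first replaces \eqref{hom} by an equation that is linear in some of its variables. That equation is then solved using the arithmetic regularity lemma \cite{Gre2005B} and the counting form of Roth's theorem \cite{FGR1988}. The sequel \cite{CCprimes}, on prime variables, follows the same plan. Chow, Prendiville and Vazquez \cite{CPV2026} have recently avoided transference in a related density problem, by means of a regularity lemma for polynomial phases and two further applications of the circle method.

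We work directly with the distribution $f$ of the polynomial values modulo a large prime. We list its Fourier coefficients in decreasing order and find a long stretch of the list with little $\ell^2$ mass. This gives a smoothing $g$ of $f$, with mean $1$, that barely changes under translation by elements $t_i$ of a Bohr set. The main term is then supplied by Jensen's inequality:
\[
\E_y\, g(y+t_1)\cdots g(y+t_k)\ge\Big(\E_y\min_{i\le k}g(y+t_i)\Big)^k\ge2^{-k}.
\]
This argument, Proposition \ref{count}, replaces both stages. There is no intermediate equation, and Roth's theorem is not needed.

Like \cite{CC}, we use a $W$-trick and a restriction estimate, but these also become simpler. We need only an $L^2$ upper bound for smoothings of $f$, so there is no weighted pseudorandom majorant to construct. We divide each polynomial by the exact greatest common divisor of its non-constant coefficients, so that one restriction estimate covers every variable. This removes the need for Lucier's bound \cite{Luc2006} on the content of auxiliary polynomials. Finally, the appendix of \cite{CC} on polynomial congruences is replaced by the fact that $P'$ has finitely many $p$-adic zeros.

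The individual devices have earlier sources. Pigeonholing Fourier mass and counting solutions near the diagonal go back to Bourgain's proof of Roth's theorem in \cite{Bou1986}, and they also underlie \cite{Gre2005B}. Smoothing a sparse function by a Bohr set is due to Green \cite{Gre2005A}, and Helfgott and de Roton \cite{HdR2011} observed that an $L^2$ bound for the result can suffice. The $W$-trick originates in \cite{Gre2005A} and was adapted to squares in \cite{BP2017}. The use of two kinds of progression, and of a colour that is popular on a polynomial Bohr set, follows \cite{CLP2021,CC}. Our restriction argument is a form of Bourgain's \cite{Bou1989}, and our passage from dense sets to colourings is a form of Prendiville's cleaving \cite{Pre2021}. Our contribution is to combine these so that one counting argument, run on the sparse functions themselves, is enough.

We quote five results, each stated where it is used: Weyl's inequality, Weyl's equidistribution theorem, Hua's bound for complete sums, Folkman's theorem, and the mean value estimate \eqref{mv} of Hua and Wooley. The last of these determines $s_1(d)$, exactly as it does in \cite{CC}.

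\subsection{Organisation}

The necessity of the criteria is shown in \S\ref{secnec}. In \S\ref{secdense} we reduce what remains to Theorem \ref{thmdense}, a statement about dense sets. The $W$-trick occupies \S\ref{secW}. In \S\S\ref{secdecay}--\ref{secbohr} we prove three estimates whose constants are independent of the polynomial involved. The counting argument and the proof of Theorem \ref{thmdense} are in \S\ref{seccount}.

\subsection*{Notation}

Put $[X]=\N\cap[1,X]$, $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$ and $\T=\R/\Z$. For $\theta\in\T^n$, let $\|\theta\|$ be the greatest distance of a coordinate of $\theta$ from $\Z$. The leading coefficient of a polynomial $Q$ is $\ell(Q)$, and
\[
H=2(|a_1|+\cdots+|a_s|).
\]
Statements involving $\eps$ hold for every $\eps>0$. All constants may depend on $d,s,a_1,\ldots,a_s$ and $\eps$. Any other dependence of an implied constant is indicated.

The letter $L$ denotes a prime, $G=\Z/L\Z$, and $\E$ denotes an average, taken over $G$ unless another range is shown. For functions on $G$ we set
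\[
\hat f(\xi)=\E_xf(x)e_L(\xi x),\qquad f*g(x)=\E_yf(y)g(x-y).
\]
Norms of functions are defined by averages and norms of Fourier transforms by sums, so that $\|f\|_2=\|\hat f\|_2$. A \emph{distribution} is a non-negative function on $G$ with mean $1$. Given $Q\in\Z[x]$ and non-empty finite sets $B\subseteq G$ and $E\subseteq\Z$, we have the distributions
\[
\mu_B=\frac L{|B|}1_B,\qquad \nu_{Q,E}(y)=\frac L{|E|}\#\{x\in E:Q(x)\equiv y \bmod L\}.
\]
Thus $\|\hat\mu_B\|_2^2=L/|B|$ and $\hat\nu_{Q,E}(\xi)=\E_{x\in E}\,e_L(\xi Q(x))$.

\section{Necessary conditions}\label{secnec}

Necessity comes from the usual congruence obstructions and from Rado's colouring by last non-zero digits; compare \cite[\S2]{CC} and \cite[\S2]{CCprimes}.

\begin{proof}[Proof of Theorems \ref{thmhom} and \ref{thminhom} given Theorem \ref{thmcount}]
Theorem \ref{thmhom} is a special case of Theorem \ref{thminhom}, so we prove the latter. Put $a=a_1+\cdots+a_s$.

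If \eqref{inhom} is density regular, then every residue class contains a solution, so $aP(x)\equiv b\pmod n$ for all $x$ and $n$. Hence $aP-b$ is the zero polynomial, and $a=b=0$.

If \eqref{inhom} is partition regular, then colouring by residue classes shows that $aP-b$ has a root modulo every $n$. When $a=0$ this forces $b=0$, and we take $m=P(0)$. When $a\ne0$, the moduli $|a|n$ show that $m=b/a$ is an integer and that $P-m$ is intersective. In both cases the equation reads $\sum_ia_iQ(x_i)=0$, where $Q=P-m$.

Now fix a prime $p>H$. Give each root of $Q$ in $\N$ its own colour, and colour every other $x\in\N$ by the residue of $Q(x)p^{-\ord_pQ(x)}$ modulo $p$. A non-constant monochromatic solution involves no root. Let $I$ be the set of indices at which $\ord_pQ(x_i)$ is least. Dividing the equation by this least power of $p$ and reducing modulo $p$ gives $p\mid\sum_{i\in I}a_i$, so this sum is zero.

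Conversely, under the stated conditions \eqref{inhom} is the equation \eqref{hom} for the intersective polynomial $P-m$, where $m=P(0)$ in the density case. Theorem \ref{thmcount} then provides non-constant solutions.
\end{proof}

\section{Reduction to dense sets}\label{secdense}

It remains to prove Theorem \ref{thmcount}. After replacing $P$ by $-P$ if necessary and relabelling the variables, we may assume from now on that $P$ is intersective with $\ell(P)>0$, and that
\begin{equation}\label{zerosum}
a_1+\cdots+a_k=0
\end{equation}
for some $k$ with $2\le k\le s$. In the density case we take $k=s$.

\begin{thm}\label{thmdense}
Let $r\in\N$ and $\delta\in(0,1]$. There is $c(\delta)=c(P,r,\delta)>0$ with the following property. Let $N$ be large in terms of $P,r,\delta$, and let $A_1,\ldots,A_r\subseteq[N]$ each have at least $\delta N$ elements. Then there is $Y\subseteq[N]$ with $|Y|\ge c(\delta)N$ such that, whenever $j\in[r]$ and $C\subseteq Y$ has $|C|\ge|Y|/r$, equation \eqref{hom} has at least $c(\delta)N^{s-d}$ solutions in $A_j^k\times C^{s-k}$.
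\end{thm}

\subsection{The mean value estimate}

Define the integer $T$ by $s_1(d)=2T+1$, and note that $T\ge d$. Every $Q\in\Z[x]$ of degree $d$ satisfies
\begin{equation}\label{mv}
\int_0^1\Big|\sum_{x\in[X]}e(\alpha Q(x))\Big|^{2T}\,d\alpha\ll_QX^{2T-d+\eps}.
\end{equation}
For $d\le3$ this is Hua's lemma \cite{Hua1938}. For $d\ge4$ it is due to Wooley \cite[proof of Corollary 14.7]{Woo2019}. It is quoted in the same form in \cite[\S3]{CC} and \cite[\S2]{CCprimes}.

\subsection{Deducing Theorem \ref{thmcount}}

\begin{proof}[Proof of Theorem \ref{thmcount} given Theorem \ref{thmdense}]
Put $F(\alpha)=\sum_{x\in[N]}e(\alpha P(x))$. To count solutions in $[N]^s$ in which two given variables agree, fix their common value and apply orthogonality and H\"older's inequality. The count is at most
\[
N\int_0^1|F|^{s-2}\le N^{s-2T}\Big(\int_0^1|F|^{2T}\Big)^{1-1/(2T)}\ll_PN^{s-d-1+d/(2T)+\eps}.
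\]
This is $o(N^{s-d})$ for small $\eps$, so we may ignore the requirement that entries be distinct. Statement (DR) is then the case $k=s$, $r=1$ of Theorem \ref{thmdense}.

For (PR), put $\delta_0=1/r$ and $\delta_{i+1}=\min\{\delta_i/2,c(\delta_i)/r\}$. Given an $r$-colouring of $[N]$, one of the disjoint intervals $[\delta_{i+1}N,\delta_iN)$ with $0\le i\le r$ contains the size of no colour class. Apply Theorem \ref{thmdense}, with $\delta=\delta_i$, to the classes of size at least $\delta_iN$. There is at least one such class, and we repeat classes to make a list $A_1,\ldots,A_r$. Some colour class contains at least $|Y|/r\ge\delta_{i+1}N$ elements of the resulting set $Y$. By the choice of $i$, this class is one of the $A_j$. Take $C=A_j\cap Y$.
\end{proof}

\section{The \texorpdfstring{$W$}{W}-trick}\label{secW}

Call $Q\in\Z[x]$ \emph{reduced} if it has degree $d$, its leading coefficient is positive, and the coefficients of $x,\ldots,x^d$ have no common prime factor. Call it \emph{$w$-linear} if it is reduced and every prime $p\le w$ divides the coefficients of $x^2,\ldots,x^d$. We always write a progression $z+q\Z$ with $-q<z\le0$.

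The variables $x_1,\ldots,x_k$ will be placed in a progression of type (ii) below, and the others in the progression of type (i).

\begin{lemma}\label{Wtrick}
Let $\gamma>0$ and $w\ge\ell(P)$. There is $\lambda\in\N$ for which the following exist:
\begin{enumerate}[\upshape(i)]
\item a progression $z_0+q_0\Z$ such that $Q_0(x)=P(z_0+q_0x)/\lambda$ is reduced and intersective;
\item finitely many disjoint progressions $z+q\Z$, whose union has density at least $1-\gamma$, such that each polynomial $(P(z+qx)-P(z))/\lambda$ is $w$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\prod_{p\le w}p$. For each prime $p$, the sets $\{z\in\Z_p:p^j\mid P'(z)\}$ of $p$-adic integers decrease to a finite set as $j\to\infty$, so their Haar measures tend to zero. We can therefore fix $j\in\N$ such that the set
\[
\mathcal G=\{z\in\Z:p^j\nmid P'(z)\text{ for all primes }p\le w\},
\]
which is a union of classes modulo $W^j$, has density at least $1-\gamma$.

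(i) Put $q_0=W^{2j}$. For each $n$ choose an integer root of $P$ modulo $n!$. Some class $z_0+q_0\Z$ contains the chosen root for infinitely many $n$, so $P(z_0+q_0x)$ is intersective. Let $\lambda$ be the greatest common divisor of its non-constant coefficients. Since this polynomial has a root modulo $\lambda$, its constant coefficient is also divisible by $\lambda$. Hence $Q_0$ has integer coefficients, and it is reduced and intersective. Note that $q_0\mid\lambda\mid\ell(P)q_0^d$, so no prime factor of $\lambda$ exceeds $w$.

(ii) On each class modulo $W^j$ contained in $\mathcal G$, the number $v=\gcd(P'(z),W^j)$ is constant and divides $W^{j-1}$, and $P'(z)/v$ is coprime to $W$. The integer $q=\lambda/v$ is a multiple of $W^j$, so we may split the class into progressions $z+q\Z$. For each of them,
\[
\frac{P(z+qx)-P(z)}\lambda=\frac{P'(z)}v\,x+\frac\lambda{v^2}\sum_{i=2}^d\frac{P^{(i)}(z)}{i!}q^{i-2}x^i.
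\]
Here $\lambda/v^2$ is a multiple of $W$. The linear coefficient has no prime factor up to $w$, and the leading coefficient $\ell(P)q^d/\lambda$ has none above $w$. So the polynomial is $w$-linear.
\end{proof}

\section{Fourier decay}\label{secdecay}

In this section and the next, $Q$ is reduced, $\ell=\ell(Q)$, the real number $X$ is large in terms of $Q$, and
\begin{equation}\label{scale}
H\ell X^d\le L\le2H\ell X^d.
\end{equation}
In particular,
\begin{equation}\label{size}
|Q(x)|<2L/H\qquad(x\in[X]).
\end{equation}
Put $\sigma=2^{-d-2}$. For $0\le\gamma\le1$, define
\[
V_\gamma(\alpha)=\frac1X\sum_{\gamma X<x\le X}e(\alpha Q(x))
\]
and
\[
S(q,a)=\E_{x\in[q]}\,e_q(aQ(x)),\qquad I_\gamma(\beta)=\int_\gamma^1e(\beta\ell X^dv^d)\,dv.
\]
As $Q$ is reduced, Hua's bound \cite[Theorem 7.1]{Vau1997} states that
\begin{equation}\label{hua}
S(q,a)\ll q^{\eps-1/d}\qquad\text{when }\gcd(a,q)=1,
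\end{equation}
with a constant independent of $Q$. We also have
\begin{equation}\label{integral}
I_\gamma(\beta)\ll\gamma^{1-d}(1+L|\beta|)^{-1}\quad(\gamma>0),\qquad I_0(\beta)\ll(1+L|\beta|)^{-1/d}.
\end{equation}
The first bound follows from integration by parts and the trivial estimate. The second follows from $|I_0|\le\gamma+|I_\gamma|$ with $\gamma=(1+L|\beta|)^{-1/d}$.

\begin{lemma}\label{weyl}
For every $\alpha\in\R$ there are coprime integers $a,q$, with $1\le q\le X$, such that
\[
|V_\gamma(\alpha)|\le|S(q,a)I_\gamma(\alpha-a/q)|+X^{-\sigma}\qquad(0\le\gamma\le1).
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $|q'\ell\alpha-a'|\le X^{1/4-d}$ for some coprime $a',q'$ with $1\le q'\le X^{d-1/4}$. Since $|\ell\alpha-a'/q'|\le(q')^{-2}$, Weyl's inequality \cite[Lemma 2.4]{Vau1997} gives
\[
\sum_{x\in[n]}e(\alpha Q(x))\ll n^{1+\eps}\Big(\frac1{q'}+\frac1n+\frac{q'}{n^d}\Big)^{2^{1-d}}\qquad(n\in\N).
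\]
The right side increases with $n$. If $q'>X^{1/4}$, it follows that $V_\gamma(\alpha)\ll X^{\eps-2\sigma}$, and any choice of $a,q$ will do.

Otherwise write $a'/(\ell q')=a/q$ in lowest terms and put $\beta=\alpha-a/q$. Then $q\le\ell X^{1/4}$ and $|\beta|\le X^{1/4-d}$, so
\[
e(\alpha Q(x))=e_q(aQ(x))e(\beta\ell x^d)+O_Q(X^{-3/4})\qquad(x\in[X]).
\]
The function $e(\beta\ell x^d)$ has total variation $O_Q(X^{1/4})$ on $[0,X]$. Its sum over any class modulo $q$ in $(\gamma X,X]$ is therefore $q^{-1}XI_\gamma(\beta)+O_Q(X^{1/4})$. Hence $V_\gamma(\alpha)=S(q,a)I_\gamma(\beta)+O_Q(X^{-1/2})$.
\end{proof}

The next lemma is our only use of $w$-linearity.

\begin{lemma}[Smoothing]\label{smooth}
Suppose that $Q$ is $w$-linear and that $X$ is also large in terms of $w$. Let $\gamma\in(0,1)$, and let $E$ be a set of at least $\gamma X$ integers in $(\gamma X,X]$. Then
\[
\|\nu_{Q,E}*\mu_B\|_2\ll_\gamma1\qquad\text{for all }B\subseteq G\text{ with }|B|\ge w^{-1/d}L.
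\]
\end{lemma}

\begin{proof}
Suppose that $1<q\le w$ and $\gcd(a,q)=1$. Let $p$ be a prime factor of $q$, and let $c_1$ be the linear coefficient of $Q$. By $w$-linearity, $p\nmid c_1$ and $Q(x+q/p)\equiv Q(x)+c_1q/p\pmod q$. Thus $S(q,a)=e_p(ac_1)S(q,a)$, so $S(q,a)=0$. Applying Lemma \ref{weyl}, with \eqref{hua} when $q>w$ and \eqref{integral} when $q=1$, we obtain
\[
|V_\gamma(\alpha)|^2\ll_\gamma w^{-1/d}+(1+L\|\alpha\|)^{-2}\qquad(\alpha\in\R).
\]
Let $\nu(y)=(L/X)\#\{x\in\Z\cap(\gamma X,X]:Q(x)\equiv y\bmod L\}$. Then $0\le\nu_{Q,E}\le\nu/\gamma$ and $\hat\nu(\xi)=V_\gamma(\xi/L)$. By Parseval's identity,
\[
\|\nu*\mu_B\|_2^2=\sum_{\xi\in G}|V_\gamma(\xi/L)|^2|\hat\mu_B(\xi)|^2\ll_\gamma w^{-1/d}\frac L{|B|}+\sum_{n\in\Z}(1+|n|)^{-2}\ll1.\qedhere
\]
\end{proof}

\section{A restriction estimate}\label{secrest}

In the following bound, the polynomial $Q$ affects how large $X$ must be, but it does not affect the implied constant.

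\begin{lemma}[Restriction]\label{restriction}
For every non-empty $E\subseteq[X]$, we have $\|\hat\nu_{Q,E}\|_{s-1/2}\ll X/|E|$.
\end{lemma}

\begin{proof}
Put $F(\xi)=X^{-1}\sum_{x\in E}e_L(\xi Q(x))$, so that $|F|\le1$. We must show that $\sum_{\xi\in G}|F(\xi)|^{s-1/2}\ll1$. Let
\[
\kappa=d+\frac18,\qquad\tau=\frac1{16d},\qquad\eta_0=X^{-\sigma/(4\kappa)}.
\]
Since $H>4T$, it follows from \eqref{size} that a signed sum of $2T$ values of $Q$ on $[X]$ is divisible by $L$ only if it is zero. Orthogonality and \eqref{mv} therefore give $\sum_\xi|F(\xi)|^{2T}\ll_QX^\eps$. So the frequencies with $|F(\xi)|\le\eta_0$ contribute $O_Q(\eta_0^{1/2}X^\eps)$, which is at most $1$ for large $X$. As $s-1/2\ge2d+1/2$, by dyadic summation it now suffices to prove that
\begin{equation}\label{level}
R:=|\Xi|\ll\eta^{-2d-1/3},\qquad\text{where }\Xi=\{\xi:|F(\xi)|>\eta\}\text{ and }\eta_0\le\eta\le1.
\end{equation}

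Assume that $R\ge1$, and choose unimodular $u_\xi$ with $u_\xi F(\xi)=|F(\xi)|$. By Cauchy--Schwarz,
\[
\eta^2R^2\le\Big(\sum_{\xi\in\Xi}u_\xi F(\xi)\Big)^2\le\frac1X\sum_{x\in[X]}\Big|\sum_{\xi\in\Xi}u_\xi e_L(\xi Q(x))\Big|^2\le\sum_{\xi,\xi'\in\Xi}\Big|V_0\Big(\frac{\xi-\xi'}L\Big)\Big|.
\]
Jensen's inequality turns this into
\begin{equation}\label{pairs}
\eta^{2\kappa}R^2\le\sum_{\xi,\xi'\in\Xi}\Big|V_0\Big(\frac{\xi-\xi'}L\Big)\Big|^\kappa.
\end{equation}
Since $\kappa/d=1+2\tau$, Lemma \ref{weyl}, \eqref{hua} and \eqref{integral} give $|V_0(\alpha)|^\kappa\ll X^{-\sigma}+\Psi(\alpha)$, where
\[
\Psi(\alpha)=\sum_{q\in[X]}\sum_{a\in\Z}q^{-1-\tau}\phi\big(L(\alpha-a/q)\big),\qquad\phi(v)=(1+v^2)^{-(1+\tau)/2}.
\]
The function $\Psi$ is continuous and $1$-periodic, and its $n$th Fourier coefficient is
\[
\frac1L\int_\R\phi(v)e(-nv/L)\,dv\sum_{q\in[X],\ q\mid n}q^{-\tau}.
\]
For $n=0$ this is $O(X/L)=O(X^{-\sigma})$. For $n\ne0$, since $\phi$ and $\phi''$ are integrable, it is $O(\omega(n)D(n))$, where
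\[
\omega(n)=L^{-1}(1+|n|/L)^{-2},\qquad D(n)=\sum_{q\in[X],\ q\mid n}q^{-\tau}.
\]
In particular the Fourier series converges absolutely. Insert it into \eqref{pairs}. The terms of size $O(X^{-\sigma}R^2)$ can be absorbed on the left, because $\eta^{2\kappa}\ge X^{-\sigma/2}$, and we are left with
\begin{equation}\label{dual}
\eta^{2\kappa}R^2\ll\sum_{n\ne0}\omega(n)D(n)U(n),\qquad U(n)=\Big|\sum_{\xi\in\Xi}e_L(\xi n)\Big|^2.
\end{equation}

The function $U$ has period $L$ and mean $R$, so $\sum_n\omega(n)U(n)\ll R$. The sum of $\omega$ over the non-zero multiples of $m\in\N$ is at most $2/m$. Hence, for each $j\in\N$, the divisor bound gives
\[
\sum_{n\ne0}\omega(n)D(n)^j\le2\sum_{q_1,\ldots,q_j\ge1}\frac{(q_1\cdots q_j)^{-\tau}}{\lcm(q_1,\ldots,q_j)}\le2\sum_{m\ge1}\frac{(\sum_{q\mid m}1)^j}{m^{1+\tau}}\ll_j1.
\]
Finally, since $U\le R^2$, we have $DU\le R^{1/j}U+RD^{j+1}$, as one sees by considering whether $D\le R^{1/j}$. So the sum in \eqref{dual} is $O_j(R^{1+1/j})$, and $R^{1-1/j}\ll_j\eta^{-2d-1/4}$. Taking $j$ large in terms of $d$ proves \eqref{level}.
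\end{proof}

\section{Polynomial Bohr sets}\label{secbohr}

A \emph{Bohr set of order $n$} is a set of the form
\[
B=\{x\in G:\|\xi_ix/L\|\le1/n\text{ for }1\le i\le n\},
\]
with frequencies $\xi_1,\ldots,\xi_n\in G$. Divide $\T^n$ into $n^n$ cubes of side $1/n$. One cube contains $(\xi_ix/L)_{i\le n}$ for at least $n^{-n}L$ values of $x$, and their differences lie in $B$. Hence
\begin{equation}\label{bohrsize}
\|\hat\mu_B\|_2^2=L/|B|\le n^n.
\end{equation}

We need to know that an intersective polynomial often takes values in $B$. As in \cite[\S8.2]{CC}, we find one such value and then average over dilations. The second step uses the familiar finite sums argument for polynomial recurrence; compare \cite{Ber1996}.

\begin{lemma}[Recurrence]\label{recurrence}
For each $n\in\N$ there is $\Delta(n)>0$, depending only on $d$ and $n$, with the following property. If $Q\in\Z[x]$ is intersective of degree $d$, and $X$ is large in terms of $Q$ and $n$, then
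\[
\#\{x\in[X]:\|Q(x)\theta\|\le1/n\}\ge\Delta(n)X\qquad\text{for all }\theta\in\T^n.
\]
\end{lemma}

\begin{proof}
Given $\theta$, choose $q\in\N$ and real numbers $\omega_1,\ldots,\omega_m$, with $1,\omega_1,\ldots,\omega_m$ linearly independent over $\Q$, such that each coordinate of $\theta$ lies in $q^{-1}\Z+\sum_i\Z\omega_i$. Choose $z\in\N$ with $q\mid Q(z)$, so that $q\mid Q(z+qy)$ for all $y\in\N$. Weyl's theorem \cite{Wey1916} states that a non-constant polynomial with irrational leading coefficient is equidistributed modulo $1$. By Weyl's criterion, the points $Q(z+qy)(\omega_1,\ldots,\omega_m)$ are therefore equidistributed in $\T^m$, and so come arbitrarily close to $0$. Thus some $x_0\in\N$ satisfies
\[
\|Q(x_0)\theta\|<1/(2n).
\]
This condition is open in $\theta$, and $\T^n$ is compact. So $x_0$ can be bounded in terms of $Q$ and $n$, and we may assume that $x_0\le X/2$.

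Folkman's theorem \cite[\S3.4]{GRS1990} states that if $J$ is large in terms of $d$ and the number of colours, then for any colouring of $[J]$ there are $t_0,\ldots,t_d\in\N$ such that the sums $t_I=\sum_{i\in I}t_i$, for non-empty $I\subseteq\{0,\ldots,d\}$, all lie in one colour class. Divide $\T^n$ into cubes of side $2^{-d-2}/n$, and fix $J=J(d,n)$ for this many colours.

Given $y\in[X/(2J)]$, put $\psi(t)=Q(x_0+ty)\theta$, colour $t\in[J]$ by the cube containing $\psi(t)$, and take $t_0,\ldots,t_d$ as above. The $(d+1)$-fold differences of $\psi-\psi(t_0)$ vanish, so
\[
\sum_{I\subseteq\{0,\ldots,d\}}(-1)^{|I|}\big(\psi(t_I)-\psi(t_0)\big)=0.
\]
Every term with $I\ne\emptyset$ has norm at most $2^{-d-2}/n$. Hence $\|\psi(0)-\psi(t_0)\|\le1/(2n)$, and $x=x_0+t_0y\in[X]$ satisfies $\|Q(x)\theta\|\le1/n$. As $t_0\le J$, each $x$ arises from at most $J$ values of $y$. We may take $\Delta(n)=1/(4J^2)$.
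\end{proof}

\section{Counting solutions}\label{seccount}

\subsection{A counting argument in cyclic groups}

Let $\Pi=\{\bx\in G^s:a_1x_1+\cdots+a_sx_s=0\}$, where $L>H$. Each $a_i$ is invertible modulo $L$, so orthogonality and H\"older's inequality give
\begin{equation}\label{holder}
\Big|\E_{\bx\in\Pi}\prod_{i\le s}F_i(x_i)\Big|=\Big|\sum_{\xi\in G}\prod_{i\le s}\hat F_i(a_i\xi)\Big|\le\prod_{i\le s}\|\hat F_i\|_s
\end{equation}
for any functions $F_i$ on $G$. With $k$ as in \eqref{zerosum}, define
\[
\Lambda(f,h)=\E_{\bx\in\Pi}\prod_{i\le k}f(x_i)\prod_{i>k}h(x_i).
\]
The next result assumes no pointwise upper bound on the functions involved.

\begin{prop}\label{count}
Given $K\ge1$, $r\in\N$ and $\Gamma:\N\to(0,\infty)$, there is $M>H$ such that the following holds for all primes $L\ge M$. Let $f_1,\ldots,f_r$ be distributions on $G$ such that, for each $j$,
\begin{enumerate}[\upshape(a)]
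\item $\|\hat f_j\|_{s-1/2}\le K$;
\item $\|f_j*\mu_{B'}\|_2\le K$ for every $B'\subseteq G$ with $|B'|\ge L/M$.
\end{enumerate}
Then there is a Bohr set $B$, of some order $n\le M$, such that $\Lambda(f_j,h)\ge1/M$ for every $j\in[r]$ and every distribution $h$ supported on $B$ with $\|\hat h\|_s\le\Gamma(n)$.
\end{prop}

\begin{proof}
Put $K_1=4rK^2$, $\rho=(6k)^{-2}$ and $J=\lceil K_1/\rho\rceil$. Choose integers
\[
n_1<n_2<\cdots<n_{2J+1}<M,
\]
each sufficiently large in terms of $K,r,\Gamma$ and those before it.

\medskip\noindent\emph{Step 1: choosing the scale.}
List the elements $\xi_1,\ldots,\xi_L$ of $G$ so that $\sum_j|\hat f_j(\xi_i)|^2$ is non-increasing in $i$. For $n\in\{n_1,\ldots,n_{2J+1}\}$, let $B_n$ be the Bohr set of order $n$ with frequencies $\xi_1,\ldots,\xi_n$, and write $\mu_n=\mu_{B_n}$. Then
\begin{equation}\label{head}
|1-\hat\mu_n(\xi_i)|\le2\pi/n\le1/2\qquad(i\le n).
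\end{equation}
By \eqref{bohrsize}, hypothesis (b) applies to $B_n$. Therefore
\[
\cE(n):=\sum_{i\le n}\sum_{j\le r}|\hat f_j(\xi_i)|^2\le4\sum_{j\le r}\|f_j*\mu_n\|_2^2\le K_1,
\]
and the ordering gives
\begin{equation}\label{tail}
|\hat f_j(\xi_i)|^2\le K_1/n\qquad(i>n,\ j\le r).
\end{equation}
The $J$ differences $\cE(n_{2m+1})-\cE(n_{2m-1})$ have sum at most $K_1$. So we can fix three consecutive terms $n<n'<n''$ of $n_1,\ldots,n_{2J+1}$ with
\begin{equation}\label{gap}
\cE(n'')-\cE(n)\le\rho.
\end{equation}
Let $B=\{a_1x:x\in B_n\}$. This is the Bohr set of order $n$ with frequencies $a_1^{-1}\xi_i$. Fix $f=f_j$ and $h$ as in the statement, and define the distribution $g=f*\mu_{n'}$.

\medskip\noindent\emph{Step 2: two properties of $g$.}
Applying \eqref{head} and \eqref{tail} at $n'$ gives $\|\hat f-\hat g\|_\infty\ll(K_1/n')^{1/2}$. Since $|\hat g|\le|\hat f|$, hypothesis (a) yields
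\begin{equation}\label{close}
\|\hat f-\hat g\|_s^s\le(2K)^{s-1/2}\|\hat f-\hat g\|_\infty^{1/2}\ll_{K,r}(n')^{-1/4}.
\end{equation}

Call $t\in G$ \emph{small} if $\|\xi_it/L\|\le H/n$ for all $i\le n$. For such $t$,
\begin{align*}
\|g(\cdot+t)-g\|_2^2&=\sum_{i\le L}|\hat f(\xi_i)|^2|\hat\mu_{n'}(\xi_i)|^2|e_L(\xi_it)-1|^2\\
&\le K_1\Big(\frac{2\pi H}n\Big)^2+4\rho+\frac{4K_1(n')^{n'}}{n''}\le9\rho=\frac1{(2k)^2}.
\end{align*}
The three terms come from the ranges $i\le n$, $n<i\le n''$ and $i>n''$. We used \eqref{gap} in the second range, and \eqref{tail} at $n''$ together with \eqref{bohrsize} in the third. Now
\[
\min_{i\le k}g(y+t_i)\ge g(y)-\sum_{i\le k}|g(y+t_i)-g(y)|,
\]
and if the $t_i$ are small then the right side has mean at least $1/2$. Since $g\ge0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\E_y\prod_{i\le k}g(y+t_i)\ge2^{-k}\qquad\text{whenever }t_1,\ldots,t_k\text{ are small}.
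\end{equation}

\medskip\noindent\emph{Step 3: counting near the diagonal.}
Put $\beta=\mu_B*\mu_B$, and define the weighted count
\[
\Lambda^*(F)=\E_{\bx\in\Pi}\,\Omega(\bx)\prod_{i\le k}F(x_i)\prod_{i>k}h(x_i),\qquad\Omega(\bx)=\E_y\prod_{i=2}^k\beta(x_i-y).
\]
By \eqref{zerosum}, adding $y$ to each of the first $k$ coordinates permutes $\Pi$. Hence
\[
\Lambda^*(g)=\E_{\bt\in\Pi}\Big(\prod_{i=2}^k\beta(t_i)\prod_{i>k}h(t_i)\Big)\,\E_y\prod_{i\le k}g(y+t_i).
\]
The bracketed weight is non-negative and has mean $1$, because $t_2,\ldots,t_s$ are free coordinates on $\Pi$. Where it is non-zero, we have $t_i=a_1v_i$ with $v_i\in B_n+B_n$ for every $i\ge2$, and so $t_1=-\sum_{i\ge2}a_iv_i$. All the $t_i$ are then small, and \eqref{jensen} gives $\Lambda^*(g)\ge2^{-k}$.

To pass from $g$ to $f$, expand
\[
\Omega(\bx)=\sum_{\zeta_2+\cdots+\zeta_k=0}\ \prod_{i=2}^k\hat\beta(\zeta_i)e_L(-\zeta_ix_i).
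\]
By \eqref{bohrsize} we have $\|\hat\beta\|_1\le n^n$, so the absolute values of the coefficients sum to at most $n^{nk}$. In particular $0\le\Omega\le n^{nk}$. Multiplying a function by a character only translates its Fourier transform. So, replacing $f$ by $g$ one factor at a time and applying \eqref{holder} to each term of the expansion, we find that
\[
|\Lambda^*(f)-\Lambda^*(g)|\le kn^{nk}K^{k-1}\Gamma(n)^{s-k}\|\hat f-\hat g\|_s.
\]
As $n'$ is large in terms of $n$, this is at most $2^{-k-1}$ by \eqref{close}. Therefore
\[
\Lambda(f,h)\ge n^{-nk}\Lambda^*(f)\ge2^{-k-1}n^{-nk}\ge1/M.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thmdense}]
Put $\gamma=\delta/4$. Let $K_0\ge1$ be an admissible implied constant in Lemma \ref{restriction}, and let $K\ge K_0/\gamma$ be an admissible implied constant in Lemma \ref{smooth}. Set $\Gamma(n)=K_0r/\Delta(n)$, and take $M$ from Proposition \ref{count}. None of these choices depends on a polynomial or on $w$. We are thus free to apply Lemma \ref{Wtrick} with
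\[
w=\max\{M^d,\ell(P)\}.
\]
This fixes $\lambda$ and finitely many progressions and polynomials, all in terms of $P,r,\delta$. From here on, implied constants may depend on $P,r,\delta$.

Let $N$ be large, and use Bertrand's postulate to choose a prime $L$ with
\[
H\ell(P)N^d/\lambda\le L\le2H\ell(P)N^d/\lambda.
\]
The polynomial attached to a progression of modulus $q$ in Lemma \ref{Wtrick} has leading coefficient $\ell(P)q^d/\lambda$. It therefore satisfies \eqref{scale} with $X=N/q$.

Let $j\in[r]$. At least $2\gamma N-O(1)$ elements of $A_j$ exceed $\gamma N$ and lie in a progression $z+q\Z$ of type (ii). With at most one exception in each progression, they have the form $z+qx$ with $\gamma N/q<x\le N/q$. The reciprocals of the moduli sum to at most $1$. So for one of these progressions, say $z_j+q_j\Z$, the set
\[
E_j=\{x\in\Z\cap(\gamma N/q_j,N/q_j]:z_j+q_jx\in A_j\}
\]
has at least $\gamma N/q_j$ elements. Put
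\[
Q_j(x)=\frac{P(z_j+q_jx)-P(z_j)}\lambda,\qquad f_j=\nu_{Q_j,E_j}.
\]
Lemmas \ref{restriction} and \ref{smooth} verify hypotheses (a) and (b) of Proposition \ref{count}, which supplies a Bohr set $B$ of order $n\le M$. Define
\[
Y=\{z_0+q_0x:x\in[N/q_0],\ Q_0(x)\bmod L\in B\}\subseteq[N].
\]
By Lemma \ref{recurrence}, we have $|Y|\ge\Delta(n)N/q_0\gg N$.

Now let $C\subseteq Y$ with $|C|\ge|Y|/r$. Put $E_0=\{x\in\Z:z_0+q_0x\in C\}$ and $h=\nu_{Q_0,E_0}$. Then $h$ is supported on $B$, and Lemma \ref{restriction} gives $\|\hat h\|_s\le\|\hat h\|_{s-1/2}\le\Gamma(n)$. Hence $\Lambda(f_j,h)\ge1/M$ for each $j\in[r]$. The number of $\bx\in E_j^k\times E_0^{s-k}$ with
\[
\sum_{i\le k}a_iQ_j(x_i)+\sum_{i>k}a_iQ_0(x_i)\equiv0\pmod L
\]
is thus
\[
L^{-1}|E_j|^k|E_0|^{s-k}\Lambda(f_j,h)\gg N^{s-d}.
\]
By \eqref{size}, the left side of the congruence has absolute value less than $L$, so it is zero. Multiplying by $\lambda$ and using \eqref{zerosum}, we obtain
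\[
\sum_{i\le k}a_iP(z_j+q_jx_i)+\sum_{i>k}a_iP(z_0+q_0x_i)=0.
\]
Distinct $\bx$ give distinct solutions of \eqref{hom} in $A_j^k\times C^{s-k}$. This proves Theorem \ref{thmdense}, and with it Theorems \ref{thmhom}, \ref{thminhom} and \ref{thmcount}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber1996} V. Bergelson, \emph{Ergodic Ramsey theory---an update}, in: Ergodic theory of $\Z^d$ actions, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 1--61.

\bibitem{Bou1986} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Bou1989} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{BP2017} T. D. Browning and S. Prendiville, \emph{A transference approach to a Roth-type theorem in the squares}, Int. Math. Res. Not. (2017), 2219--2248.

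\bibitem{CC} J. Chapman and S. Chow, \emph{Generalised Rado and Roth criteria}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 1263--1312. Numbering refers to arXiv:2210.04347.

\bibitem{CCprimes} J. Chapman and S. Chow, \emph{Arithmetic Ramsey theory over the primes}, arXiv:2401.09404.

\bibitem{CLP2021} S. Chow, S. Lindqvist and S. Prendiville, \emph{Rado's criterion over squares and higher powers}, J. Eur. Math. Soc. \textbf{23} (2021), 1925--1997.

\bibitem{CPV2026} S. Chow, S. Prendiville and S. Vazquez, \emph{Arithmetic regularity as an alternative to transference}, arXiv:2606.02312.

\bibitem{FGR1988} P. Frankl, R. L. Graham and V. R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A \textbf{47} (1988), 246--261.

\bibitem{GRS1990} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, 1990.

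\bibitem{Gre2005A} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{Gre2005B} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{HdR2011} H. A. Helfgott and A. de Roton, \emph{Improving Roth's theorem in the primes}, Int. Math. Res. Not. (2011), 767--783.

\bibitem{Hua1938} L.-K. Hua, \emph{On Waring's problem}, Quart. J. Math. Oxford \textbf{9} (1938), 199--202.

\bibitem{Luc2006} J. Lucier, \emph{Intersective sets given by a polynomial}, Acta Arith. \textbf{123} (2006), 57--95.

\bibitem{Pre2021} S. Prendiville, \emph{Counting monochromatic solutions to diagonal Diophantine equations}, Discrete Anal. (2021), Paper No. 14.

\bibitem{Rad1933} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--470.

\bibitem{Rot1954} K. F. Roth, \emph{On certain sets of integers (II)}, J. London Math. Soc. \textbf{29} (1954), 20--26.

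\bibitem{Vau1997} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Wey1916} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{Woo2019} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
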